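# Blow-up only at the zeros of the damping: a short proof for the planar chemotaxis-growth system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuest, Lankeit and Mizukami proved that solutions of the two-dimensional fully parabolic Keller–Segel system with source $\kappa(x)u-\mu(x)u^2$ can blow up only at zeros of $\mu$. We prove their theorem in full, including boundary points, by comparing $\sqrt u$ and $|\nabla v|$ near a weighted maximum of $u$. The only non-elementary input is the classical Gaussian bound for the Neumann heat kernel. The proof uses no maximal regularity, no energy functional and no bootstrap.

## 1. The theorem, earlier work, and what is new

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain. Let $\kappa,\mu\in C^0(\overline\Omega)$ with $\mu\ge0$, let $0\le u_0\in C^0(\overline\Omega)$ and $0\le v_0\in W^{1,\infty}(\Omega)$, and let $T_{\max}\in(0,\infty]$. Throughout,
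$$u,v\in C^0(\overline\Omega\times[0,T_{\max}))\cap C^{2,1}(\overline\Omega\times(0,T_{\max}))$$
are nonnegative and solve
$$
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v)+\kappa(x)u-\mu(x)u^2 &\text{in }\Omega\times(0,T_{\max}),\\
v_t=\Delta v-v+u&\text{in }\Omega\times(0,T_{\max}),\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega\times(0,T_{\max}),\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0&\text{in }\Omega.
\end{cases}
$$

**Theorem** (Fuest, Lankeit, Mizukami [4]).

1. *Let $x_0\in\overline\Omega$ satisfy $\mu(x_0)>0$, and let $T\in(0,T_{\max}]$ be finite. Then $u$ is bounded on $U\times(0,T)$ for some open neighbourhood $U$ of $x_0$ in $\overline\Omega$.*
2. *If $T_{\max}<\infty$, then the blow-up set*
$$\mathcal B=\{x\in\overline\Omega:\ u(x_j,t_j)\to\infty\text{ for some sequence }(x_j,t_j)\to(x,T_{\max})\}$$
*is contained in $\{x\in\overline\Omega:\mu(x)=0\}$.*

**Earlier work.** For constant coefficients with $\mu>0$, solutions are global and bounded, by Osaki, Tsujikawa, Yagi and Mimura [8]. For the parabolic–elliptic variant, Fuest [3] showed that blow-up can occur when $\mu$ has a zero. Black, Fuest, Lankeit and Mizukami [1] then proved the analogue of the theorem for that variant.

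The proof in [4] is the simplest previous proof that I know; I was not able to search the later literature. It starts from the mass estimate and global bounds for $v$. On a chain of shrinking balls, it then establishes
$$
\Delta v\in L^{2-}_{x,t},\qquad \nabla v\in L^{4-}_{x,t},\qquad u\in L^\infty_tL^{1+}_x,\qquad \nabla v\in L^\infty_tL^{2+}_x,\qquad u\in L^\infty_{x,t}.
$$
Besides heat semigroup estimates, it uses maximal Sobolev regularity, continuity of the optimal maximal regularity constant (by complex interpolation), elliptic regularity, the Gagliardo–Nirenberg inequality, and special cutoff functions satisfying a Neumann condition.

**What is new.** The contribution of this note is a proof that passes directly from the mass estimate to the $L^\infty$ bound. It needs none of the intermediate bounds or additional tools just listed, and no lemma from [1] or [4].

Suppose that $u$ takes the value $M$ at some point and has so far been at most $4M$ within distance $2R$ of it. Let $N$ be the supremum of $|\nabla v|$ nearby. Each of the two equations gives one inequality:
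$$
N\lesssim R^{-1}+\sqrt{\varepsilon M},\qquad \sqrt M\lesssim R^{-1}+N .
$$
Here $\varepsilon$ bounds the local space-time $L^2$ norm of $u$. Where $\mu>0$ this norm is finite, and hence small on small balls. The two inequalities then give $R^2M\lesssim1$, which is the required bound.

**Borrowed ideas.** Selecting a point by a weighted maximum is a standard device in $\varepsilon$-regularity theory; see Schoen [10] and the related doubling lemma of Poláčik, Quittner and Souplet [9]. The splitting of the potential in part (a) of the lemma below follows Hedberg [5]. Regularity under a local smallness condition, there on the mass, appears for the Keller–Segel system in Nagai, Senba and Suzuki [7].

## 2. Preliminaries

Fix a finite $T\in(0,T_{\max}]$. Write $K=\|\kappa\|_\infty$ and
$$B_r(x)=\{y\in\overline\Omega:|y-x|<r\}.$$
The positive constants $c,C,C_0,C_1,C_2$ depend **only** on $\Omega$, $T$, $K$, $\|u_0\|_1$ and $\|v_0\|_\infty$. The value of $C$ may change from line to line.

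**Mass.** Integrating the first equation gives $\frac{d}{dt}\int_\Omega u+\int_\Omega\mu u^2\le K\int_\Omega u$. Gronwall's inequality and an integration in time yield
$$
\sup_{0\le t<T}\int_\Omega u(\cdot,t)\le C,\qquad \int_0^T\!\!\int_\Omega\mu u^2\le C. \tag{1}
$$

**The heat kernel.** Let $G(x,y,s)$ be the Neumann heat kernel of $\Omega$. It is nonnegative, symmetric in $x,y$, and smooth on $\overline\Omega\times\overline\Omega\times(0,\infty)$. It solves the heat equation with the Neumann condition in either space variable. Moreover $\int_\Omega G\,dy=1$, and $\int_\Omega G(x,y,s)f(y)\,dy\to f(x)$ as $s\downarrow0$ for all $f\in C^0(\overline\Omega)$ and $x\in\overline\Omega$.

We use the classical Gaussian bound ([2]; see also [6, Theorem 2.2]), which also underlies the usual heat semigroup estimates:
$$
G+\sqrt s\,|\nabla G|\le \frac Cs\,e^{-c|x-y|^2/s}\qquad(x,y\in\overline\Omega,\ 0<s\le T). \tag{2}
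$$
By symmetry, $\nabla$ may be either $\nabla_x$ or $\nabla_y$. Taking norms in $y$, we obtain, for $x\in\overline\Omega$ and $0<s\le T$,
$$
\|\nabla G\|_{L^1(\Omega)}\le Cs^{-1/2},\qquad \|\nabla G\|_{L^2(\Omega)}\le Cs^{-1},\qquad \|G\|_{L^1(\partial\Omega)}\le Cs^{-1/2}. \tag{3}
$$
The first two bounds follow by integrating the Gaussian over $\mathbb R^2$. The third follows from the first, from $\int_\Omega G\,dy=1$, and from the trace inequality $\|f\|_{L^1(\partial\Omega)}\le C\|f\|_{W^{1,1}(\Omega)}$.

## 3. The two inequalities

**Lemma.** *Let $x_*\in\overline\Omega$, let $R,M,\varepsilon>0$, and let $2R^2\le t_*<T$. Put $Q=B_{2R}(x_*)\times[0,t_*]$ and suppose that*
$$
u(x_*,t_*)=M,\qquad u\le4M\ \text{ on }Q,\qquad \|u\|_{L^2(Q)}\le\varepsilon .
$$
*Let $N$ be the supremum of $|\nabla v|$ over $B_R(x_*)\times[t_*-R^2,t_*]$. Then*
$$
\text{(a)}\quad N\le C_1\big(R^{-1}+\sqrt{\varepsilon M}\big),\qquad\qquad
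\text{(b)}\quad \sqrt M\le C_2\big(R^{-1}+N\big).
$$

**Proof of (a).** Let $x\in B_R(x_*)$ and $t\in[t_*-R^2,t_*]$. Then $t\ge R^2$ and $B_R(x)\subset B_{2R}(x_*)$. Duhamel's formula reads
$$
v(x,t)=e^{-t}\int_\Omega G(x,y,t)v_0(y)\,dy+\int_0^te^{-s}\int_\Omega G(x,y,s)\,u(y,t-s)\,dy\,ds .
$$
Since $u$ is bounded on $\overline\Omega\times[0,t]$, the first bound in (3) allows us to differentiate under the integrals. It also shows that the gradient of the first term is at most $Ct^{-1/2}\le C/R$. Thus
$$
|\nabla v(x,t)|\le \frac CR+\int_0^t\big(I(s)+J(s)\big)\,ds,
$$
where $I(s)$ and $J(s)$ are the integrals of $|\nabla_xG(x,y,s)|\,u(y,t-s)$ over $y\in B_R(x)$ and $y\in\Omega\setminus B_R(x)$, respectively.

For the far part, (2), the mass bound in (1) and the substitution $s=R^2s'$ give
$$
\int_0^tJ(s)\,ds\le C\int_0^\infty s^{-3/2}e^{-cR^2/s}\,ds\le\frac CR .
$$
For the near part, (3) gives both
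$$
I(s)\le CMs^{-1/2}\qquad\text{and}\qquad I(s)\le Cs^{-1}\|u(\cdot,t-s)\|_{L^2(B_{2R}(x_*))}.
$$
Put $\sigma=\varepsilon/M$. Use the first bound for $s\le\sigma$. For $\sigma<s<t$, a range that may be empty, use the second bound and the Cauchy–Schwarz inequality. This yields
$$
\int_0^tI(s)\,ds\le CM\sqrt\sigma+C\varepsilon\Big(\int_\sigma^\infty s^{-2}\,ds\Big)^{1/2}\le C\sqrt{\varepsilon M},
$$
which proves (a).

**Proof of (b).** By rescaling a fixed bump function, choose $\varphi\in C_c^\infty(\{y\in\mathbb R^2:|y-x_*|<R\})$ with
$$0\le\varphi\le1,\qquad\varphi(x_*)=1,\qquad|\nabla\varphi|\le C/R,\qquad|\Delta\varphi|\le C/R^2 .$$
No boundary condition is imposed on $\varphi$.

For $t\in[t_*-R^2,t_*)$, put $s=t_*-t$ and $g(y,t)=G(x_*,y,s)$. Then $g_t=-\Delta g$ and $\partial_\nu g=0$. Test the first equation with $\varphi g$, move all derivatives off $u$ by Green's formula, and discard $-\mu u^2\varphi g\le0$:
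$$
\frac d{dt}\int_\Omega u\varphi g\le\int_\Omega u\,(2\nabla\varphi+\varphi\nabla v)\cdot\nabla g
+\int_\Omega u\,(\Delta\varphi+\nabla\varphi\cdot\nabla v+K\varphi)\,g
-\int_{\partial\Omega}u\,g\,\partial_\nu\varphi .
$$
On $\overline\Omega\cap\operatorname{supp}\varphi$ we have $u\le4M$ and $|\nabla v|\le N$. Put $L=R^{-1}+N$. By (3), the first and third terms are at most $CMLs^{-1/2}$. Since $\int_\Omega g=1$ and $s\le R^2\le T$, the second is at most
$$CM\big(R^{-2}+NR^{-1}+1\big)\le CMLR^{-1}\le CMLs^{-1/2}.$$
Therefore
$$\frac d{dt}\int_\Omega u\varphi g\le CML\,(t_*-t)^{-1/2}.$$

Integrate this over $(t_*-h,t_*)$, where $0<h\le R^2$. At $t=t_*-h$ we have $\int_\Omega u\varphi g\le C/h$, by (1) and (2). As $t\uparrow t_*$, we have $u(\cdot,t)\to u(\cdot,t_*)$ uniformly, so $\int_\Omega u\varphi g\to u(x_*,t_*)\varphi(x_*)=M$. Hence, for some $C_0\ge1$,
$$
M\le\frac{C_0}h+C_0ML\sqrt h\qquad\text{for all }h\in(0,R^2].
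$$
The choice $\sqrt h=1/(2C_0L)$ is admissible because $L\ge R^{-1}$. It gives $M\le4C_0^3L^2+M/2$, which is (b) with $C_2=(8C_0^3)^{1/2}$. ∎

## 4. Proof of the theorem

Fix $\varepsilon=(2C_1C_2)^{-2}$. Since $\mu$ is continuous and $\mu(x_0)>0$, estimate (1) shows that
$$
u\in L^2\big(B_d(x_0)\times(0,T)\big)\quad\text{for some }d>0. \tag{4}
$$
By dominated convergence, we may shrink $d$ so that $d^2\le T$ and
$$\|u\|_{L^2(B_d(x_0)\times(0,T))}\le\varepsilon .$$

Let $\zeta(x)=\max\{d-|x-x_0|,0\}$. For $T'\in(0,T)$, let $S$ be the maximum of $\zeta^2u$ on $\overline\Omega\times[0,T']$, attained at $(x_*,t_*)$. We bound $S$ independently of $T'$.

If $S=0$ or $t_*\le T/2$, then
$$S\le d^2\max_{\overline\Omega\times[0,T/2]}u<\infty.$$

Otherwise, put $M=u(x_*,t_*)>0$ and $R=\zeta(x_*)/4>0$. Then $S=16R^2M$ and $2R^2\le d^2/8<t_*$. Since $\zeta$ is $1$-Lipschitz, $\zeta\ge2R$ on $B_{2R}(x_*)$. Consequently $B_{2R}(x_*)\subset B_d(x_0)$, and
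$$u\le \frac{S}{(2R)^2}=4M\quad\text{on }B_{2R}(x_*)\times[0,t_*].$$
The lemma therefore applies. Inserting (a) into (b) gives
$$
\sqrt M\le\frac{C_2(1+C_1)}R+C_1C_2\sqrt{\varepsilon M}=\frac{C_2(1+C_1)}R+\frac12\sqrt M ,
$$
and so
$$S=16R^2M\le64\,C_2^2(1+C_1)^2.$$

Neither bound depends on $T'$, so $\zeta^2u$ is bounded on $\overline\Omega\times[0,T)$. Since $\zeta\ge d/2$ on $U=B_{d/2}(x_0)$, part 1 follows.

If $T_{\max}<\infty$, part 1 with $T=T_{\max}$ shows that no point where $\mu>0$ belongs to $\mathcal B$. This proves part 2. ∎

**Remark.** The hypothesis $\mu(x_0)>0$ was used only to obtain (4). The same proof therefore characterizes the blow-up set for every continuous $\mu\ge0$, including $\mu\equiv0$. If $T_{\max}<\infty$, then
$$
x_0\in\mathcal B\iff\int_0^{T_{\max}}\!\!\int_{B_d(x_0)}u^2=\infty\quad\text{for every }d>0.
$$
Section 4 proves the contrapositive of "$\Rightarrow$". The converse holds because $u$ is bounded near any point outside $\mathcal B$.

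## References

Bibliographic details are given from memory. The proof relies on the references only for the heat kernel facts stated in Section 2.

1. T. Black, M. Fuest, J. Lankeit, M. Mizukami, *Possible points of blow-up in chemotaxis systems with spatially heterogeneous logistic source*, Nonlinear Anal. Real World Appl. 73 (2023).
2. S. D. Eidel'man, S. D. Ivasishen, *Investigation of the Green matrix for a homogeneous parabolic boundary value problem*, Trans. Moscow Math. Soc. 23 (1970), 179–242.
3. M. Fuest, *Finite-time blow-up in a two-dimensional Keller–Segel system with an environmental dependent logistic source*, Nonlinear Anal. Real World Appl. 52 (2020).
4. M. Fuest, J. Lankeit, M. Mizukami, *Location of blow-up points in fully parabolic chemotaxis systems with spatially heterogeneous logistic source*, arXiv preprint, June 2024.
5. L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972), 505–510.
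6. X. Mora, *Semilinear parabolic problems define semiflows on $C^k$ spaces*, Trans. Amer. Math. Soc. 278 (1983), 21–55.
7. T. Nagai, T. Senba, T. Suzuki, *Chemotactic collapse in a parabolic system of mathematical biology*, Hiroshima Math. J. 30 (2000), 463–497.
8. K. Osaki, T. Tsujikawa, A. Yagi, M. Mimura, *Exponential attractor for a chemotaxis-growth system of equations*, Nonlinear Anal. 51 (2002), 119–144.
9. P. Poláčik, P. Quittner, Ph. Souplet, *Singularity and decay estimates in superlinear problems via Liouville-type theorems, I*, Duke Math. J. 139 (2007), 555–579.
10. R. Schoen, *Analytic aspects of the harmonic map problem*, in: Seminar on Nonlinear Partial Differential Equations, MSRI Publ. 2, Springer, 1984, 321–358.
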